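\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cY{\mathcal Y}
\newcommand\fY{\mathfrak Y}
\newcommand\SU{\mathrm{SU}}
\newcommand\vd{\mathrm{vd}}
\newcommand\td{\mathrm{td}}
\newcommand\cmin{c_2^{\min}}
\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Br{\operatorname{Br}}
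\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\cEnd{\mathcal{E}\mathit{nd}}

\begin{document}
\title{Twisted sheaves and the signature of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\SU(r)/\Z_r$ Vafa-Witten partition function of a projective surface $S$ is built from moduli spaces of twisted sheaves. By de Jong's period-index theorem, such sheaves exist for some value of the instanton number. The least value, studied by Artin and de Jong, is the minimal second Chern class of an Azumaya algebra of degree $r$ in a Brauer class of order $r$.

We prove that on a very general complete intersection this number is at least $(r^2-1)|\sigma(S)|/12$, where $\sigma(S)$ is the signature, for every $r$ and every Brauer class of order $r$. For surfaces in $\PP^3$ we obtain the bound $(r^2-1)\chi(\O_S)/3$, which is optimal up to an absolute constant. The proof uses a degeneration in which the 't Hooft flux forces fractional instantons onto many exceptional curves at once.
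\end{abstract}

\maketitle

\section{Introduction}

In physics, a gauge field with group $\SU(r)/\Z_r$ on a 4-manifold has two topological charges: its 't Hooft flux $w$ and its instanton number. The partition function of C.~Vafa and E.~Witten \cite{VW} is a sum over both. When the 4-manifold underlies a complex smooth projective surface $S$, an instanton defines an Azumaya algebra $\cA$ of degree $r$. The flux becomes the Stiefel-Whitney class $w(\cA) \in H^2(S,\mu_r)$ and the instanton number becomes $c_2(\cA)/2r$. This paper is about how much instanton number a given flux requires.

\subsection*{Twisted sheaves}
The Kummer sequence gives a surjection
$$
o : H^2(S,\mu_r) \rightarrow \Br(S)[r]
$$
with kernel $\Pic(S)/r$. For $r$ prime and $o(w) \neq 0$, Y.~Jiang and M.~Kool \cite{JK} defined the contribution of $w$ to the partition function using moduli spaces of rank $r$ twisted sheaves. At a twisted vector bundle $E$ with $\cA = \cEnd(E)$, the moduli space has virtual dimension
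\begin{equation} \label{vd}
\vd = c_2(\cA) - (r^2-1)\chi(\O_S).
\end{equation}
Their definition depends on the theorem of A.J.~de Jong \cite{dJo1}, by which a class $\alpha \in \Br(S)$ of order $r$ is represented by an Azumaya algebra of degree $r$. For any such class, with $r \geq 2$ not necessarily prime, we put
$$
\cmin(\alpha) := \min \big\{ c_2(\cA) \, : \, \cA \text{ Azumaya of degree } r, \ [\cA] = \alpha \big\}.
$$

\subsection*{Minimal second Chern class}
This invariant was studied by M.~Artin and de Jong, who proved
\begin{equation} \label{AdJ}
\cmin(\alpha) \geq \max \big\{ r^2 \chi(\O_S) - h^0(K_S^{\otimes r}) - 1, \, 0 \big\}.
\end{equation}
See \cite[Cor.~7.1.5, Thm.~7.2.1]{AdJ}, and \cite[Cor.~3.2.3.15]{Lie} for another proof of non-negativity. On a $K3$ surface, \eqref{AdJ} is Mukai's inequality $\cmin(\alpha) \geq 2(r^2-1)$ \cite{Muk}. On a minimal surface of general type with $K_S^2 \geq 3\chi(\O_S)$, for instance a surface of degree at least $7$ in $\PP^3$, the right hand side of \eqref{AdJ} is zero for all $r$.

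In the other direction, van Bree-Gholampour-Jiang-Kool \cite{BGJK} used Donaldson invariants to show that $\cmin(\alpha) \leq 3\chi(\O_S)+1$ for $r=2$, on a class of surfaces which includes those of degree at least $5$ in $\PP^3$. Assuming a conjecture of G\"ottsche, they obtained $\cmin(\alpha) \leq 8\chi(\O_S)$ for $r=3$. So twisted sheaves appear roughly as soon as \eqref{vd} is non-negative. By analogy with the Brill-Noether theorem, we expect that they do not appear earlier.

\begin{conjecture} \label{conj}
Let $S \subset \PP^3$ be a very general surface of degree $d \geq 4$ and let $\alpha \in \Br(S)$ have order $r$. Then $\cmin(\alpha) \geq (r^2-1)\chi(\O_S)$.
\end{conjecture}

No bound of this size holds for ordinary stable bundles. For example, $T_{\PP^3}|_S$ has discriminant $4d$, while $\chi(\O_S)$ grows like $d^3/6$. A proof therefore has to use the Brauer class for more than stability.

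\subsection*{Complete intersections}
Our main result proves Conjecture \ref{conj} up to a factor $3$, uniformly in $r$ and $d$, and gives a topological bound for every complete intersection. We write $\sigma(S)$ for the signature.

\begin{theorem} \label{mainthm}
Let $S$ be a very general complete intersection surface with $p_g(S)>0$ and let $\alpha \in \Br(S)$ be any class of order $r \geq 2$. Then
$$
\cmin(\alpha) \geq \frac{r^2-1}{12} \, |\sigma(S)|.
$$
If $S$ is a surface in $\PP^3$, then also
$$
\cmin(\alpha) \geq \frac{r^2-1}{3} \, \chi(\O_S).
$$
\end{theorem}

In particular, on a very general surface in $\PP^3$, the moduli spaces of \cite{JK} with non-trivial Brauer class are empty whenever $\vd < -\tfrac{2}{3}(r^2-1)\chi(\O_S)$. We do not reach the constant in Conjecture \ref{conj}. The order of growth in both $r$ and $d$ is however correct, as the standard method of elementary transformations shows.

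\begin{proposition} \label{upper}
Let $S \subset \PP^3$ be a very general surface of degree $d \geq 5$ and let $\alpha \in \Br(S)$ have order $r \geq 2$. Then $\cmin(\alpha) \leq 5r^2\chi(\O_S)$.
\end{proposition}

Classes with large $\cmin$ also occur on surfaces in any threefold, whatever its fundamental group.

\begin{theorem} \label{threefold}
Let $L$ be an ample line bundle on a smooth projective threefold $X$. There are constants $m_0, c_0$ with the following property. For $m \geq m_0$, a very general $S \in |mL|$ carries, for every $r \geq 2$, a Brauer class $\alpha$ of order $r$ such that
$$
\cmin(\alpha) \geq (r^2-1) \Big( \frac{m^3 L^3}{18} - c_0 m \Big).
$$
\end{theorem}

Here $\chi(\O_S) = m^3L^3/6 + O(m^2)$, so the ratio is again asymptotically $1/3$.

\subsection*{Degeneration}
We break $S$ into two smooth surfaces $S_1,S_2$ meeting along a curve. In the semistable model, $S_1$ is blown up in $N = \sigma(S_1)+\sigma(S_2)-\sigma(S)$ points. A twisted bundle on the generic fibre has a limit on each component, and the two discriminants add up to the original one. This remains true when the bundle only exists after a ramified base change (Proposition \ref{additivity}).

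For ordinary sheaves the limits can be arbitrarily unstable, and additivity alone gives no bound. If the Brauer class keeps order $r$ on $S_1$ and $S_2$, both limits are automatically stable. Moreover, an exceptional curve carrying flux $k$ contributes at least $k(r-k)$. Passing to the limit can shift these fluxes, but only all by the same amount. If they are spread evenly over $\Z/r$, then no shift brings their total contribution much below $N(r^2-1)/6$ (Theorem \ref{gluing}). Monodromy moves any given flux into this position, and we conclude by induction, starting from $K3$ surfaces.

Several ingredients have well-known origins. Additivity under degeneration is the principle behind the Eisenbud-Harris proof of the Brill-Noether theorem \cite{EH}. Sheaves on two-component degenerations of surfaces were studied by Gieseker-Li \cite{GL}. The modifications in Section \ref{sec:rational} are those of S.~Langton \cite{Lan}. Deformations of the pair $(S,w)$ are also the main tool of \cite{dJo1, BGJK}, where they serve to make the Brauer class trivial; for our lower bounds they must preserve its order. A strengthening of Bogomolov's inequality by $r^2$ times a Chern number of $S$ was proposed for ordinary bundles by Douglas-Reinbacher-Yau \cite{DRY}; see Remark \ref{DRY}.

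\section{Twisted sheaves}

We work over $\C$ and identify $\mu_r$ with $\Z/r$.

\subsection{Discriminant} \label{sec:disc}

We use the language of gerbes \cite{Lie}. Let $S$ be a smooth projective surface and $w \in H^2(S,\mu_r)$. A \emph{twisted sheaf} is a coherent sheaf of weight one on the $\mu_r$-gerbe determined by $w$. Its Chern character lies in the rational cohomology of the gerbe, which is that of $S$. If $V$ is a twisted vector bundle, then $E \otimes V^\vee$ is an ordinary sheaf and
\begin{equation} \label{RR}
\chi(E \otimes V^\vee) = \int_S \ch(E) \ch(V^\vee) \, \td_S.
\end{equation}
For $E$ torsion free of rank $r$, the determinant $\det E$ is an ordinary line bundle, and the discriminant
$$
\Delta(E) := c_1(E)^2 - 2r \ch_2(E)
$$
is an integer. The double dual $E^{\vee\vee}$ is locally free and $\cA = \cEnd(E^{\vee\vee})$ is an Azumaya algebra of Brauer class $o(w)$, with
\begin{equation} \label{dictionary}
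w(\cA) = w \pm c_1(\det E), \qquad c_2(\cA) = \Delta(E^{\vee\vee}) \leq \Delta(E).
\end{equation}
The sign depends on conventions and plays no role. Every Azumaya algebra of degree $r$ and Brauer class $o(w)$ is of the form $\cEnd(E)$. If $w(\cA) = w$, one can take $\det E \cong \O_S$.

\subsection{Blow-ups}

Define an even function $q : \Z/r \rightarrow \Z_{\geq 0}$ by
$$
q(k) := k(r-k), \qquad 0 \leq k < r.
$$
The next lemma is the twisted form of a standard inequality.

\begin{lemma} \label{blowup}
Let $\pi : Y \rightarrow S$ be the blow-up of $N$ distinct points, with exceptional curves $e_1, \ldots, e_N$. Let $\alpha \in \Br(S)$ have order $r$ and let $\cA$ be an Azumaya algebra on $Y$ of degree $r$ and class $\pi^*\alpha$. Then
$$
c_2(\cA) \geq \cmin(\alpha) + \sum_{j=1}^N q\big(w(\cA) \cdot e_j\big).
$$
\end{lemma}
\begin{proof}
Choose a $\mu_r$-gerbe on $S$ with Brauer class $\alpha$ and write $\cA = \cEnd(F)$ for a twisted vector bundle $F$ on its pull-back. Put $F_0 := (\pi_*F)^{\vee\vee}$. Then
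$$
\det F \cong \pi^* \det F_0 \otimes \O_Y\big({\textstyle \sum_j} l_j e_j\big)
$$
for integers $l_j$, and $w(\cA) \cdot e_j = \pm l_j$ in $\Z/r$. Tensoring $F$ by $\O_Y(e_j)$ changes neither $\cA$ nor $F_0$, so we may assume $0 \leq l_j < r$.

The sheaves $R^1\pi_*F$ and $F_0/\pi_*F$ are zero-dimensional. Therefore
$$
\chi(F \otimes \pi^*F_0^\vee) \leq \chi(F_0 \otimes F_0^\vee) = r^2\chi(\O_S) - \Delta(F_0).
$$
On the other hand, Riemann-Roch gives
$$
\chi(F \otimes \pi^*F_0^\vee) = r^2\chi(\O_S) - \tfrac{1}{2}\Delta(F) - \tfrac{1}{2}\Delta(F_0) + \tfrac{1}{2}\sum_j l_j(r-l_j).
$$
Hence $\Delta(F) \geq \Delta(F_0) + \sum_j q(l_j)$, and $\Delta(F_0) \geq \cmin(\alpha)$ by definition.
\end{proof}

The average value of $q$ is $(r^2-1)/6$. We need fluxes for which the sum in Lemma \ref{blowup} stays close to its average under all simultaneous shifts.

\begin{definition}
A tuple $(k_1, \ldots, k_N) \in (\Z/r)^N$ is \emph{balanced} when
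$$
\sum_{j=1}^N q(k_j + x) \geq \frac{(N-3)(r^2-1)}{6} \qquad \text{for all } x \in \Z/r.
$$
\end{definition}

\begin{lemma} \label{balanced}
For $N \geq 2$ and $r \geq 2$, there is a balanced tuple with any prescribed sum.
\end{lemma}
\begin{proof}
Put $M := N-1$ and $k_j := \lfloor jr/M \rfloor$ for $1 \leq j \leq M$. Choose $k_N$ so that the sum is correct. A cyclic interval in $\Z/r$ with $l$ elements contains $k_j$ for at least $lM/r - 1$ indices $j \leq M$. The function $k \mapsto q(k+x)$ is the sum of the indicator functions of the cyclic intervals $\{k : q(k+x) \geq i\}$, for $1 \leq i \leq \lfloor r^2/4 \rfloor$. Consequently
$$
\sum_{j=1}^{M} q(k_j+x) \geq \frac{M(r^2-1)}{6} - \Big\lfloor \frac{r^2}{4} \Big\rfloor.
$$
The result follows from $\lfloor r^2/4 \rfloor \leq (r^2-1)/3$ and $q(k_N+x) \geq 0$.
\end{proof}

\subsection{Very general surfaces}

Consider a smooth projective family of surfaces over a smooth connected variety $B$. Pairs $(S,w)$ consisting of a fibre and a class $w \in H^2(S,\mu_r)$ form a finite \'etale cover $B_r \rightarrow B$. Its connected components correspond to the monodromy orbits on $H^2(S,\mu_r)$.

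\begin{lemma} \label{verygeneral}
There is a countable union $Z \subset B$ of proper closed subsets with the following property. Fix $r$, an integer $c$, and a connected component of $B_r$. Then either every geometric point $(S,w)$ of this component lying over $B \setminus Z$ carries an Azumaya algebra $\cA$ of degree $r$ with $w(\cA) = w$ and $c_2(\cA) = c$, or none does.
\end{lemma}
\begin{proof}
Azumaya algebras on the fibres, with given Hilbert polynomial and bounded regularity, are parametrized by a scheme of finite type, on which $w(\cA)$ and $c_2(\cA)$ are locally constant. So the locus in question is a countable union of constructible subsets of the component. If one of them is dense, it contains a dense open set, and we add the image of the complement of this open set to $Z$. Otherwise we add the closures of all their images to $Z$.
\end{proof}

From now on, a very general fibre is in particular one lying outside $Z$. If a pencil contains a very general fibre, then its generic point also lies outside $Z$.

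\section{Degeneration}

\subsection{Pencils} \label{sec:pencil}

Let $X$ be a smooth projective threefold with very ample line bundles $L_1,L_2$. Choose $s_i \in H^0(L_i)$ and $f \in H^0(L_1 \otimes L_2)$ whose zero divisors are smooth and meet transversally. Put $S_i := \{s_i = 0\}$. Then $C := S_1 \cap S_2$ is a smooth connected curve; we denote its genus by $g$. The threefold
$$
\{ s_1s_2 = tf \} \subset X \times \mathbb{A}^1
$$
is smooth except for
$$
N := L_1L_2(L_1+L_2)
$$
ordinary double points, at $s_1=s_2=f=t=0$. Blowing up the Weil divisor $S_1 \times \{0\}$ gives a small resolution $\cY \rightarrow \mathbb{A}^1$, which is projective. Its special fibre is the normal crossing divisor
$$
Y_0 = Y_1 \cup_C Y_2.
$$
Here $Y_2 = S_2$, and $\pi : Y_1 \rightarrow S_1$ is the blow-up of the $N$ points of $C \cap \{f=0\}$. Its exceptional curves satisfy $e_j \cdot C = 1$. We will use the identities
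\begin{equation} \label{numerics}
(C^2)_{Y_1} + (C^2)_{Y_2} = 0, \quad K_{\cY}|_{Y_i} = K_{Y_i} + C, \quad \chi(\O_{Y_0}) = \chi(\O_{Y_1}) + \chi(\O_{Y_2}) + g - 1.
\end{equation}

By Mayer-Vietoris, two classes in $H^2(Y_1)$ and $H^2(Y_2)$, with coefficients in $\Z$ or $\mu_r$, come from a class on $Y_0$ if they have the same degree on $C$. By proper base change, a class $w \in H^2(Y_0,\mu_r)$ extends to $\cY$ over a connected \'etale neighbourhood of $0$. It therefore defines a class, also denoted by $w$, on the nearby fibres and on the geometric generic fibre $Y_{\bar\eta}$. We take the latter over an algebraic closure of $\C(\!(t)\!)$.

\subsection{Additivity of the discriminant} \label{sec:add}

Fix $w \in H^2(Y_0,\mu_r)$ and restrict $\cY$ to $\C[\![t]\!]$. Let $E$ be a twisted vector bundle on $Y_{\bar\eta}$ of rank $r$ with trivial determinant. For sufficiently divisible $n$, both $E$ and the trivialization are defined over $\C(\!(s)\!)$, where $s^n = t$. The base change $\cY_n$ of $\cY$ to $\C[\![s]\!]$ is normal, regular away from $C$, and has special fibre $Y_0$.

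Choose a reflexive twisted sheaf $\cE$ on $\cY_n$ extending $E$. Then $\cE$ is flat over $\C[\![s]\!]$, and $\cE/s\cE$ is pure of dimension two with rank $r$ on both components. Let $F$ be its restriction to $Y_1$ modulo torsion. We obtain an exact sequence
\begin{equation} \label{limit}
0 \rightarrow G \rightarrow \cE/s\cE \rightarrow F \rightarrow 0.
\end{equation}
By purity, the ideal of $Y_2$ annihilates $G$. So $F$ and $G$ are torsion free twisted sheaves of rank $r$ on $Y_1$ and $Y_2$ respectively.

\begin{proposition} \label{additivity}
We have $\det F \cong \O_{Y_1}(xC)$ for some $x \in \Z$, and
$$
\Delta(E) = \Delta(F) + \Delta(G).
$$
\end{proposition}
\begin{proof}
On the regular scheme $\cY_n \setminus Y_2$, the line bundle $\det \cE$ is trivial away from the irreducible principal divisor $Y_1 \setminus C$. Hence it is trivial, and so is its restriction $\det F|_{Y_1 \setminus C}$. This shows $\det F \cong \O_{Y_1}(xC)$. In the same way $\det G \cong \O_{Y_2}(yC)$ for some $y \in \Z$.

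By Gabber's theorem \cite{dJo2}, there is a non-zero twisted vector bundle $V$ on $\cY$. Flatness and \eqref{limit} give
$$
\chi(F \otimes V^\vee) + \chi(G \otimes V^\vee) - \chi(E \otimes V^\vee) = 0.
$$
We expand this using \eqref{RR} and \eqref{numerics}. The degree on $Y_{\bar\eta}$ of a class coming from $\cY$ is the sum of its degrees on $Y_1$ and $Y_2$, so the terms involving $\ch_2(V)$ cancel. What remains is
\begin{multline*}
\rk(V) \Big( \ch_2(F) + \ch_2(G) - \ch_2(E) - \frac{x}{2} K_{Y_1}C - \frac{y}{2} K_{Y_2}C - r(g-1) \Big) \\
= (x+y+r) \, c_1(V) \cdot C.
\end{multline*}
Tensoring $V$ by an ample line bundle changes $c_1(V) \cdot C$ but not the left hand side. Hence $x+y = -r$ and both sides vanish.

Put $c := (C^2)_{Y_1}$. Adjunction gives $K_{Y_1}C = 2g-2-c$ and $K_{Y_2}C = 2g-2+c$. Therefore
$$
\ch_2(E) = \ch_2(F) + \ch_2(G) + \tfrac{1}{2}(x-y)c.
$$
Using $x^2-y^2 = -r(x-y)$, we conclude
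$$
\Delta(F) + \Delta(G) = (x^2-y^2)c - 2r\big(\ch_2(F) + \ch_2(G)\big) = -2r\ch_2(E) = \Delta(E). \qedhere
$$
\end{proof}

\subsection{Rational components} \label{sec:rational}

When $S_2$ is rational, it has no Brauer classes and $G$ may be very unstable. We now show that a good choice of $\cE$ limits the instability. This is only needed for four types of complete intersections. In this subsection $C^2$ means $(C^2)_{S_2}$; note that $C$ is ample on $S_2$.

For $u \in \R^r$ we put
$$
\|u\|^2 := \sum_{i<j} (u_i - u_j)^2.
$$
Recall that $u$ is \emph{majorized} by $u'$ when, for each $k$, the sum of the $k$ largest entries of $u$ is at most that of $u'$, with equality for $k=r$. In this case $\|u\| \leq \|u'\|$, because $\|\cdot\|$ is a permutation-invariant seminorm.

For a torsion free sheaf $G$ of rank $r$, let $\boldsymbol\mu(G) \in \Q^r$ be the decreasing list of its Harder-Narasimhan slopes with respect to $C$, each repeated according to rank. Bogomolov's inequality for the semistable factors \cite[Thm.~3.4.1]{HL} and the Hodge index theorem give
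\begin{equation} \label{Bog}
\Delta(G) \geq - \frac{\|\boldsymbol\mu(G)\|^2}{C^2}.
\end{equation}
This also applies to twisted sheaves on a rational surface, since they become ordinary sheaves after tensoring with a line bundle on the gerbe.

\begin{proposition} \label{rational}
Suppose $S_2$ is rational. Then $n$ and $\cE$ can be chosen such that
$$
\Delta(G) \geq - \frac{r^2-1}{12} \, C^2.
$$
\end{proposition}
\begin{proof}
\'Etale locally along $C$, the scheme $\cY_n$ has equation $z_1z_2 = s^n$, so it is the quotient of $\{u_1u_2 = s\}$ by $\mu_n$. These quotient stacks glue to the canonical regular stack $\rho : \fY \rightarrow \cY_n$. Its special fibre is $\fY_1 + \fY_2$, where $\fY_2$ is the $n$th root stack of $S_2$ along $C$, and
$$
\O(-\fY_2)|_{\fY_2} \cong \O(\fY_1)|_{\fY_2} \cong \O_{\fY_2}(\tfrac{1}{n}C).
$$
For a reflexive twisted sheaf $\cP$ on $\fY$ extending $E$, the restriction $P := \cP|_{\fY_2}$ is torsion free. Its slopes have bounded denominators, so we can choose $\cP$ with $\|\boldsymbol\mu(P)\|$ minimal.

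We claim that consecutive entries of $\boldsymbol\mu(P)$ differ by at most $C^2/n$. Otherwise, let $P' \subset P$ be the step of the Harder-Narasimhan filtration at a larger gap. The kernel $\widetilde\cP$ of $\cP \rightarrow P/P'$ is again reflexive, and its restriction $\widetilde P$ fits in an exact sequence
$$
0 \rightarrow (P/P')(\tfrac{1}{n}C) \rightarrow \widetilde P \rightarrow P' \rightarrow 0.
$$
Hence $\boldsymbol\mu(\widetilde P)$ is majorized by the vector obtained from $\boldsymbol\mu(P)$ by adding $C^2/n$ to the entries below the gap. This vector has strictly smaller seminorm than $\boldsymbol\mu(P)$, which contradicts minimality. The claim implies
\begin{equation} \label{almost}
\|\boldsymbol\mu(P)\| \leq r^2 C^2/n.
\end{equation}

For $a \in \Z$, consider the reflexive extension $\cE_a := \rho_*\big(\cP((a+1)\fY_1)\big)$ of $E$. Since $\rho_*$ is exact, the corresponding sheaf in \eqref{limit} is
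$$
G_a = \rho_* \big( P(\tfrac{a}{n}C) \big).
$$
\'Etale locally at the generic point of $C$, write $P \cong \bigoplus_{j=1}^r \O(\lambda_j C)$ with weights $\lambda_j \in \frac{1}{n}\Z \cap [0,1)$. Put
$$
\beta_j(a) := \lfloor \lambda_j + a/n \rfloor - \lambda_j.
$$
A saturated subsheaf $G' \subset G_a$ of rank $k$ equals $\rho_*(P'(\frac{a}{n}C))$, where $P' \subset P$ is now the saturated subsheaf with the same generic fibre. At the generic point of $C$, the sheaf $P'$ is a subbundle of $P$. So its weights are $(\lambda_j)_{j \in J}$ for some set $J$ with $k$ elements, and
$$
c_1(G') = c_1(P') + \sum_{j \in J} \beta_j(a) \, C.
$$
It follows that $\boldsymbol\mu(G_a)$ is majorized by the sum of $\boldsymbol\mu(P)$ and the decreasing rearrangement of $C^2 \beta(a)$. Thus
\begin{equation} \label{triangle}
\|\boldsymbol\mu(G_a)\| \leq \|\boldsymbol\mu(P)\| + C^2 \, \|\beta(a)\|.
\end{equation}

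It remains to choose $a$. For $\theta \in [0,1)$ let $v_j(\theta) := \{\lambda_j + \theta\} - \frac{1}{2}$, where the braces denote fractional part. Then
$$
\|\beta(\lfloor n\theta \rfloor)\|^2 = \|v(\theta)\|^2 = r \sum_j v_j(\theta)^2 - \Big( \sum_j v_j(\theta) \Big)^2.
$$
The first term on the right has mean $r^2/12$. The sum $\sum_j v_j(\theta)$ is congruent modulo $\Z$ to $r\theta$ plus a constant, so its square has mean at least $1/12$. Hence $\|\beta(a)\|^2 \leq (r^2-1)/12$ for some $a$. For this $a$, inequalities \eqref{Bog}, \eqref{almost} and \eqref{triangle} give
$$
\Delta(G_a) \geq -C^2 \Big( \sqrt{\tfrac{r^2-1}{12}} + \frac{r^2}{n} \Big)^2.
$$
As $\Delta(G_a)$ is an integer, the proposition follows by taking $n$ sufficiently large.
\end{proof}

\subsection{Gluing inequality}

Let $w_i \in H^2(S_i,\mu_r)$. We say that $w \in H^2(Y_0,\mu_r)$ is a \emph{balanced extension} of $(w_1,w_2)$ when
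$$
w|_{Y_1} = \pi^*w_1 + \sum_{j=1}^N k_je_j, \qquad w|_{Y_2} = w_2,
$$
for a balanced tuple $(k_j)$. The only constraint on the tuple is $\sum_j k_j = w_2 \cdot C - w_1 \cdot C$, so balanced extensions exist by Lemma \ref{balanced}.

\begin{theorem} \label{gluing}
Let $w$ be a balanced extension of $(w_1,w_2)$ and put $\alpha_i := o(w_i)$. Assume that $\alpha_1$ has order $r$. Let $\cA$ be an Azumaya algebra of degree $r$ on $Y_{\bar\eta}$ with $w(\cA) = w$.
\begin{enumerate}
\item If $\alpha_2$ has order $r$, then
$$
c_2(\cA) \geq \cmin(\alpha_1) + \cmin(\alpha_2) + (r^2-1) \, \frac{N-3}{6}.
$$
\item If $S_2$ is rational, then
$$
c_2(\cA) \geq \cmin(\alpha_1) + (r^2-1) \Big( \frac{N-3}{6} - \frac{(C^2)_{S_2}}{12} \Big).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\cA = \cEnd(E)$ with $\det E$ trivial and form $F,G$ as in Section \ref{sec:add}. By Proposition \ref{additivity}, $c_2(\cA) = \Delta(F) + \Delta(G)$. By the same proposition and \eqref{dictionary}, the Stiefel-Whitney class of $\cEnd(F^{\vee\vee})$ is $w|_{Y_1} \pm xC$. Its degree on $e_j$ is $-k_j \pm x$, with $\pm x$ independent of $j$. Since $q$ is even and $(k_j)$ is balanced, Lemma \ref{blowup} gives
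$$
\Delta(F) \geq \cmin(\alpha_1) + (r^2-1) \, \frac{N-3}{6}.
$$
This holds for every choice of $n$ and $\cE$. In case (1), $\Delta(G) \geq \cmin(\alpha_2)$ by \eqref{dictionary}. In case (2), choose $n$ and $\cE$ as in Proposition \ref{rational}.
\end{proof}

\section{Minimal second Chern class}

\subsection{Monodromy}

Let $S \subset \PP^{c+2}$ be a smooth complete intersection of type $\mathbf{d} = (d_1, \ldots, d_c)$ with hyperplane class $h$. Entries equal to $1$ may be deleted from the type. We have
\begin{equation} \label{ci}
K_S = \kappa h, \quad \kappa := \sum_i (d_i-1) - 3, \qquad \sigma(S) = -\frac{1}{3} \Big( \sum_i (d_i^2-1) - 3 \Big) \prod_i d_i.
\end{equation}
Assume $p_g(S)>0$, or equivalently $\kappa \geq 0$. Then $\sigma(S)<0$. By the Noether-Lefschetz theorem, $\Pic(S) = \Z h$ when $S$ is very general.

The lattice $\Lambda := H^2(S,\Z)$ is unimodular and $h$ is primitive. Since $\xi^2 \equiv \kappa \, \xi \cdot h \pmod 2$ for all $\xi \in \Lambda$, the lattice $T := h^\perp$ is even. It has cyclic discriminant group, rank at least $21$, and at least two positive and two negative directions. So it contains two orthogonal hyperbolic planes \cite[Cor.~1.13.5]{Nik}. We use the following two results.
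\begin{itemize}
\item The monodromy group of the family of smooth complete intersections of type $\mathbf{d}$ contains all isometries of $T$ which have real spinor norm $1$ and act trivially on $T^\vee/T$ \cite{Bea, Ebe}. In particular it contains all Eichler transvections.
\item Two primitive vectors of $T^\vee$ with the same square and the same class in $T^\vee/T$ are related by a product of Eichler transvections. This is Eichler's criterion \cite[Prop.~3.3]{GHS}.
\end{itemize}
We call $\xi \in \Lambda$ \emph{primitive modulo $h$} when its image in $\Lambda/\Z h$ is primitive. This holds if $\xi \cdot v = 1$ for some $v \in T$.

\begin{lemma} \label{orbit}
Let $\xi,\xi' \in \Lambda$ be primitive modulo $h$. If $\xi \cdot h = \xi' \cdot h$ and $\xi^2 \equiv \xi'^2 \pmod{2r}$, then their reductions modulo $r$ lie in the same monodromy orbit.
\end{lemma}
\begin{proof}
Choose $u,v \in T$ with $u^2=v^2=0$ and $u \cdot v=1$. The class $h$ is primitive in the unimodular lattice $\langle u,v \rangle^\perp \subset \Lambda$, so this lattice contains a class $\zeta$ with $\zeta \cdot h = \xi \cdot h$. Then $\xi^2 = \zeta^2 + 2m$ for an integer $m$.

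Orthogonal projection identifies $\Lambda/\Z h$ with $T^\vee$, and the class of a vector in $T^\vee/T$ is determined by its product with $h$. By the two results above, monodromy carries $\xi$ to $\zeta+u+mv$. Likewise it carries $\xi'$ to $\zeta+u+m'v$, where $m' \equiv m \pmod r$.
\end{proof}

\subsection{Lower bounds for complete intersections}

For a type $\mathbf{d}$ with $\kappa \geq 0$, define
$$
\nu(\mathbf{d}) := \inf \frac{\cmin(\alpha)}{r^2-1},
$$
where the infimum runs over all $r \geq 2$ and all classes $\alpha$ of order $r$ on a very general surface of type $\mathbf{d}$. By Lemma \ref{verygeneral}, this does not depend on the surface.

Suppose one entry of $\mathbf{d}$ is written as $d_i = a+b$ with $a,b \geq 1$. Let $\mathbf{d}_1$ and $\mathbf{d}_2$ be the types obtained by replacing $d_i$ with $a$ and $b$ respectively. Take for $X$ the threefold cut out by the remaining equations, and let $L_1 = \O_X(a)$, $L_2 = \O_X(b)$. In the notation of Section \ref{sec:pencil}, formula \eqref{ci} gives
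\begin{equation} \label{signature}
N = ab \prod_j d_j, \qquad \sigma(\mathbf{d}) = \sigma(\mathbf{d}_1) + \sigma(\mathbf{d}_2) - N.
\end{equation}

\begin{proposition} \label{recursion}
Suppose $p_g(S_1)>0$. Then
$$
\nu(\mathbf{d}) \geq \nu(\mathbf{d}_1) + \frac{N-3}{6} +
\begin{cases}
\nu(\mathbf{d}_2) & \text{if } p_g(S_2)>0, \\
-(C^2)_{S_2}/12 & \text{if } S_2 \text{ is rational.}
\end{cases}
$$
\end{proposition}
\begin{proof}
Choose $X,s_1,s_2,f$ very general. Then $S_1$ and $S_2$ are very general of their types, and so is a very general fibre $S$ of the pencil near $t=0$. Let $\cA$ be an Azumaya algebra of degree $r$ on $S$ whose Brauer class has order $r$. The image of $w(\cA)$ in $(\Lambda/\Z h)/r$ has order $r$. Hence $w(\cA)$ lifts to a class $\xi \in \Lambda$ which is primitive modulo $h$. We construct a balanced extension in the monodromy orbit of $w(\cA)$.

As in the proof of Lemma \ref{orbit}, choose a hyperbolic pair $u_1,v_1 \in H^2(S_1,\Z)$ orthogonal to $h$, and a class $\zeta$ orthogonal to $u_1,v_1$ with $\zeta \cdot h = \xi \cdot h$. Put
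$$
\xi_1 := \zeta + u_1 + mv_1,
$$
with $m \in \Z$ to be determined. If $p_g(S_2)>0$, let $\xi_2$ be one member of a hyperbolic pair in $h^\perp \subset H^2(S_2,\Z)$. Otherwise put $\xi_2 := 0$. Whenever $p_g(S_i)>0$, the class $\xi_i$ is primitive modulo $h$, so its reduction $w_i$ has Brauer class of order $r$.

On $S_1$ and $S_2$ the class of $C$ is a multiple of $h$. Hence $\xi_1 \cdot C = \zeta \cdot C$ and $\xi_2 \cdot C = 0$. By Lemma \ref{balanced}, there are integers $k_j$ with sum $-\zeta \cdot C$ whose reductions form a balanced tuple. The classes $\pi^*\xi_1 + \sum_j k_je_j$ and $\xi_2$ glue to an integral class on $Y_0$. Its extension $\xi'$ to the nearby fibre $S$ satisfies
$$
\xi' \cdot h = \xi \cdot h, \qquad \xi'^2 = \zeta^2 + 2m - \sum_j k_j^2.
$$
The first equality implies $\xi'^2 \equiv \xi^2 \pmod 2$, so we can choose $m$ with $\xi'^2 = \xi^2$. The classes $\pi^*v_1$ and $0$ also glue, and give a class $v \in T$ with $\xi' \cdot v = 1$. So $\xi'$ is primitive modulo $h$.

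By Lemma \ref{orbit}, $w(\cA)$ lies in the monodromy orbit of $w := \xi' \bmod r$, which is a balanced extension of $(w_1,w_2)$. By Lemma \ref{verygeneral}, $Y_{\bar\eta}$ carries an Azumaya algebra of degree $r$ with Stiefel-Whitney class $w$ and second Chern class $c_2(\cA)$. Now apply Theorem \ref{gluing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We prove $\nu(\mathbf{d}) \geq |\sigma(\mathbf{d})|/12$ by induction on the degree, assuming all $d_i \geq 2$. If $\kappa = 0$, then $S$ is a $K3$ surface, $|\sigma| = 16$, and $\nu \geq 2$ by \eqref{AdJ}.

Let $\kappa \geq 1$ and suppose $d_i \leq 2\kappa$ for some $i$. Write $d_i = a+b$ with $1 \leq a,b \leq \kappa$. The canonical classes of $S_1,S_2$ are $(\kappa-b)h$ and $(\kappa-a)h$, so both surfaces have $p_g>0$. Both have degree at least $4$, so $N \geq 8$ and $(N-3)/6 \geq N/12$. The inequality follows from Proposition \ref{recursion} and \eqref{signature}.

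In the remaining case $d_i \geq 2\kappa+1$ for all $i$. Then $\kappa+3 \geq 2\kappa c$, which leaves the types $(5)$, $(6)$, $(7)$ and $(3,3)$. Each splits into a $K3$ surface and a rational surface, and Proposition \ref{recursion} gives the following bounds.
$$
\begin{array}{c|cc|cc|c|cc}
\mathbf{d} & \mathbf{d}_1 & \mathbf{d}_2 & N & (C^2)_{S_2} & \nu(\mathbf{d}) \geq & |\sigma| & \chi(\O_S) \\ \hline
(5) & (4) & (1) & 20 & 16 & 7/2 & 35 & 5 \\
(6) & (4) & (2) & 48 & 32 & 41/6 & 64 & 11 \\
(7) & (4) & (3) & 84 & 48 & 23/2 & 105 & 21 \\
(3,3) & (3,2) & (3,1) & 18 & 12 & 7/2 & 39 & 6
\end{array}
$$
In each row $\nu \geq |\sigma|/12$. This proves the first inequality.

Let $\chi_d$ be the holomorphic Euler characteristic of a surface of degree $d$ in $\PP^3$. We have seen that $\nu(d) \geq \chi_d/3$ for $4 \leq d \leq 7$. For $d \geq 8$, split off a quartic. Proposition \ref{recursion} gives
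$$
\nu(d) - \nu(d-4) \geq 2 + \frac{4d(d-4)-3}{6} \geq \frac{2 + 2(d-4)^2}{3} = \frac{\chi_d - \chi_{d-4}}{3},
$$
and the second inequality follows by induction.
\end{proof}

\begin{remark} \label{DRY}
The inequality proposed in \cite{DRY} is $\Delta(E) \geq r^2e(S)/12$, where $e(S)$ is the topological Euler characteristic. When $S_1$ and $S_2$ are both $K3$ surfaces, as for the types $(8)$, $(2,4)$, $(2,6)$, $(3,4)$, $(2,2,3)$, $(2,2,4)$ and $(2,2,2,2)$, we have $e(S) = 48+2N$. In these cases Proposition \ref{recursion} gives nearly the same constant:
$$
\cmin(\alpha) \geq \frac{r^2-1}{12} \, \big( e(S) - 6 \big).
$$
\end{remark}

\subsection{Surfaces in threefolds}

\begin{proof}[Proof of Theorem \ref{threefold}]
Choose $m_0$ such that for all $m \geq m_0$ the bundle $mL$ is very ample, and a very general $S \in |mL|$ has $p_g(S)>0$ and $\Pic(X) \rightarrow \Pic(S)$ surjective. The last condition holds for large $m$ by the Noether-Lefschetz theorem \cite{RS}. Define $b(m) := 0$ for $m_0 \leq m < 2m_0$ and
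$$
b(m) := b(m-m_0) + \frac{m \, m_0(m-m_0)L^3 - 3}{6}, \qquad m \geq 2m_0.
$$
Since $3m \, m_0(m-m_0) = m^3 - (m-m_0)^3 - m_0^3$, we have $b(m) \geq m^3L^3/18 - c_0m$ for some constant $c_0$. We show by induction that a very general $S \in |mL|$ carries a class of order $r$ with $\cmin \geq (r^2-1)b(m)$.

As $p_g(S)>0$, the group $\Br(S)$ contains $\Q/\Z$. So the claim for $m<2m_0$ follows from \eqref{AdJ}. For $m \geq 2m_0$, take $L_1 = (m-m_0)L$, $L_2 = m_0L$ and very general sections. Lift the classes provided by induction to $w_i \in H^2(S_i,\mu_r)$, and choose a balanced extension $w$. For every $M \in \Pic(X)$, the class $w + c_1(M)$ is a balanced extension of a pair with the same Brauer classes. By Theorem \ref{gluing} and Lemma \ref{verygeneral}, every Azumaya algebra of degree $r$ and Brauer class $\alpha := o(w)$ on a very general $S$ therefore has $c_2 \geq (r^2-1)b(m)$.

It remains to see that $\alpha$ has order $r$. If its order $r'$ were a proper divisor of $r$, there would be a twisted vector bundle $V$ of rank $r'$ by \cite{dJo1}. The discriminant of $V^{\oplus (r/r'-1)} \oplus (V \otimes L^{k})$ tends to $-\infty$ as $k \to \infty$, contradicting the bound just proved.
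\end{proof}

\subsection{Upper bound}

We follow the method of \cite{dJo1}: on a special surface where the flux is algebraic, we make a sheaf unobstructed by elementary transformations and then deform it.

\begin{proof}[Proof of Proposition \ref{upper}]
Consider the linear system of degree $d$ spanned by the monomials $x^iy^jz^ku^l$ with $\frac{i}{2}+\frac{j}{3}+\frac{k}{5} \geq 1$ and $k+l \geq 1$. Its base locus consists of the point $[0:0:0:1]$ and the line $\ell = \{z=u=0\}$. A general member has an $E_8$ singularity at the point, is smooth along $\ell$, and is smooth elsewhere by Bertini's theorem. Let $S_0$ be its minimal resolution. Join the singular surface to a very general one by a pencil. After a finite base change, $S_0$ is the special fibre of a simultaneous resolution, which is a smooth proper algebraic space \cite{Art}. This identifies $H^2(S_0,\Z)$ with $\Lambda$.

Represent $\alpha$ by a class $\xi \in \Lambda$ which is primitive modulo $h$. Adding a multiple of $h$, we may assume that $a := \xi \cdot h$ satisfies $|a| \leq d/2$. The lattice $E_8$ has primitive vectors of every positive even norm, and $(a\ell)^2 \equiv \xi^2 \pmod 2$. So the lattice spanned by the exceptional curves contains a primitive class $\gamma$ with $-2r \leq \gamma^2 < 0$ such that
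$$
\xi' := a\ell + \gamma
$$
satisfies $\xi'^2 \equiv \xi^2 \pmod{2r}$. As $E_8$ is unimodular and orthogonal to $h$ and $\ell$, the class $\xi'$ is primitive modulo $h$. By Lemma \ref{orbit}, it suffices to treat the flux $\xi' \bmod r$.

Put $E_0 := \O(\xi') \oplus \O^{\oplus (r-1)}$. Any non-zero effective divisor $D$ supported on $\ell$ and the exceptional curves has a component on which $K_{S_0}+D$ has negative degree. By induction, $H^0(K_{S_0}+D) = H^0(K_{S_0})$. So every morphism $\phi : E_0 \rightarrow E_0 \otimes K_{S_0}$ is a matrix of holomorphic 2-forms.

Choose $p_g$ general points of $S_0$, so that no non-zero 2-form vanishes at all of them. At each point choose local coordinates, and let them act as the two partial derivatives on
$$
Q := \mathrm{Sym}^{r-1}\C^2 \oplus \mathrm{Sym}^{r-2}\C^2,
$$
sending the second summand to zero. This module has length $2r-1$ and is generated by its first summand, which has dimension $r$. Its graded endomorphisms are scalars, since it is the indecomposable Kronecker module of dimension $(r,r-1)$. Let $E$ be the kernel of a surjection from $E_0$ to the sum of these modules.

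A morphism $E \rightarrow E \otimes K_{S_0}$ extends to a morphism $\phi$ as above, which induces an endomorphism of each $Q$ and of its associated graded module. Hence $\phi$ is scalar at each chosen point, and therefore scalar everywhere. By Serre duality $\Ext^2(E,E)_0 = 0$.

On the gerbe with class $\xi' \bmod r$, tensoring $E$ by the inverse of an $r$th root of its determinant gives a twisted sheaf with trivial determinant. The obstructions to deforming it with fixed determinant lie in $\Ext^2(E,E)_0$ \cite[Sect.~2.2]{Lie}. So it deforms formally, and the deformation is algebraic by Grothendieck existence for proper stacks \cite{Ols}. By \eqref{dictionary} and Lemma \ref{verygeneral}, we obtain $\cmin(\alpha) \leq \Delta(E)$.

Finally, $\ell^2 = 2-d$ and $d^2(d-2) \leq 16\chi(\O_S)$ for $d \geq 5$. Hence $-\xi'^2 \leq 4\chi(\O_S) + 2r$, and
\begin{align*}
\Delta(E) &= -(r-1)\xi'^2 + 2r(2r-1)p_g \\
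&\leq 4(r-1)\chi(\O_S) + 2r^2 + 4r^2\big(\chi(\O_S)-1\big) \leq 5r^2\chi(\O_S). \qedhere
\end{align*}
\end{proof}

\end{document}
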